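# On uniform stable reduction for log Calabi–Yau fibrations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a log Calabi–Yau fibration with rationally connected general fibre becomes locally stable after an alteration of the base of bounded degree. The bound depends only on the dimension and the coefficients. No polarization is fixed, and the fibres may have arbitrary lc singularities. For a general log Calabi–Yau fibre, we show that the ramification needed agrees, up to a bounded factor, with that needed for its maximal rationally connected quotient. We apply this to Calabi–Yau degenerations of Tyurin type in every dimension.

**Contents.** 1. Introduction. 2. Preliminaries. 3. Canonical bundle formulas and locally stable models. 4. Lc places of bounded multiplicity. 5. Degenerations of Tyurin type. 6. Examples.

## 1. Introduction

The ground field is $\mathbb C$, and all boundaries have rational coefficients.

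Let $f:(X,B)\to Z$ be a fibration whose general fibre is a log Calabi–Yau pair, such as the Iitaka fibration of a good minimal model. The canonical bundle formula attaches to $f$ a discriminant part and a moduli part. Chen, Han and Liu bounded the denominators of the moduli part, assuming good minimal models and boundedness of complements, and deduced the effective log Iitaka fibration conjecture from this [CHL23]. For rational coefficients both conclusions are now unconditional [OAI26a, OAI26b, HLS26].

These denominators reflect a geometric phenomenon. After a suitable alteration of the base, $f$ becomes locally stable and the discriminant disappears (cf. [AK00, HX13, KNX18]). The general theory does not control the degree of the alteration. The results above suggest that it should be bounded.

**Conjecture 1.1** (Uniform stable reduction). *Let $d,b$ be positive integers and $\Gamma\subset[0,1]\cap\mathbb Q$ a DCC set. Let $f:(X,B)\to Z$ be a fibration with $\dim X=d$, whose generic fibre is a log Calabi–Yau pair with coefficients in $\Gamma$ and has a smooth point of degree at most $b$. Then $f$ has a locally stable model over an alteration of $Z$ whose degree is bounded in terms of $d,b$ and $\Gamma$.*

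For abelian varieties the required ramification is bounded by Raynaud's criterion [SGA7, IX, 4.7]. For fibres in a bounded family the conjecture follows by Noetherian induction (see Proposition 3.2). Log Calabi–Yau pairs do not form bounded families, even when they are rational surfaces with reduced boundary.

**Rationally connected fibres.** Our main result proves Conjecture 1.1 for rationally connected fibres, with no dependence on $b$.

**Theorem 1.2.** *Let $d$ be a positive integer and $\Gamma\subset[0,1]\cap\mathbb Q$ a DCC set. There is a positive integer $N$, depending only on $d$ and $\Gamma$, with the following property.*

*Let $Z$ be a projective variety of dimension $m>0$. Let $(F,B)$ be a rationally connected log Calabi–Yau pair of dimension $d$ over $\mathbb C(Z)$ with coefficients in $\Gamma$. Then there are a resolution $Z_1\to Z$, a smooth abelian cover $Z'\to Z_1$ of degree dividing $N^{m^2}$, and a projective locally stable family $f':(X',B')\to Z'$ such that:*

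1. *the generic fibre of $f'$ is the base change of $(F,B)$;*
2. *the fibre over every codimension one point of $Z'$ is irreducible; and*
3. *$K_{X'/Z'}+B'\sim_{\mathbb Q}f'^*M'$, where $M'$ is the pullback of the moduli part.*

Over a curve, one cyclic cover of bounded degree therefore gives every degenerate fibre an irreducible semi-log canonical limit. The DCC condition cannot be dropped, and "locally stable" cannot be replaced by "semistable" (Section 6).

**General fibres.** Theorem 1.2 follows from a statement about valuations. For a prime divisor $P$ over $Z$, the *lc places over $P$* are the divisors computing the log canonical threshold of the fibre over $P$. The *multiplicity* of such a divisor is its coefficient in that fibre (see §2.2).

**Theorem 1.3.** *Let $d$ and $\Gamma$ be as above. There is a positive integer $N$, depending only on $d$ and $\Gamma$, with the following property.*

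*Let $(F,B)$ be a log Calabi–Yau pair of dimension $d$ with coefficients in $\Gamma$, defined over a finitely generated extension $k$ of $\mathbb C$. Then the maximal rationally connected quotient of $F$ has a terminal model $Y$ over $k$ with $K_Y\sim_{\mathbb Q}0$, and for every divisor $P$ of $k$:*

1. *every lc place of $(F,B)$ over $P$ lies over an lc place of $Y$ over $P$; and*
2. *over every lc place $Q$ of $Y$ over $P$ there is an lc place $E$ of $(F,B)$ over $P$ with $e(E/Q)\mid N$.*

*In particular, if $F$ is rationally connected, then every $P$ has an lc place of multiplicity dividing $N$.*

Thus Conjecture 1.1 reduces to terminal $K$-trivial fibres without boundary.

**Corollary 1.4.** *The conclusion of Theorem 1.2 also holds if $Y$ is birational to a torsor under an abelian variety and this torsor has a point of degree at most $b$. In this case $N$ depends on $d,\Gamma$ and $b$.*

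Theorem 1.3 also says something about non-uniruled fibres, because the components of their degenerations are often rationally connected.

**Theorem 1.5.** *Let $d$ and $\Gamma$ be as above. There is a positive integer $N$, depending only on $d$ and $\Gamma$, with the following property.*

*Let $C$ be a smooth curve, $t$ a local parameter at $P\in C$, and $(F,B)$ a klt Calabi–Yau pair of dimension $d$ over $\mathbb C(C)$ with coefficients in $\Gamma$. Suppose that after some base change $t=u^\rho$, the pair extends near $u=0$ to a projective family $(\mathcal X,\mathcal B)$ such that:*

1. *$(\mathcal X,\mathcal B+\mathcal X_0)$ is dlt and $K_{\mathcal X}+\mathcal B+\mathcal X_0\sim_{\mathbb Q}0$; and*
2. *the dual complex of $\mathcal X_0=E_1+\dots+E_s$ is a path with $s\ge2$, and the end component $E_1$ is rationally connected.*

*Then $(F,B)$ has a locally stable model near $P$ after the base change $t=u^N$.*

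**Relation with earlier work.** Two numerical results were known in the setting of Theorem 1.2. One is the bound on the denominators of the moduli part [OAI26b, HLS26]. The other is Birkar's bound on the singularities of the base of an $\epsilon$-lc fibration with rationally connected fibres [Bir23]. An lc place of multiplicity at most $N$ accounts for both. It bounds the denominator of the threshold over $P$, and it shows that this threshold is at least $\epsilon/N$ when the total pair is $\epsilon$-lc. Neither numerical statement by itself bounds the base change.

Induction along a tower of Mori fibre spaces is a method of Birkar, Di Cerbo and Svaldi [BDCS24, Bir23]. The construction of locally stable models by the minimal model program follows [Bir12, HX13, KNX18]. What we add is that lc places and their multiplicities can be followed through the tower over a non-closed field.

We fall short of Conjecture 1.1 in general. For strict Calabi–Yau fibres we treat only the degenerations in Theorem 1.5, and maximal degenerations remain open. We also do not settle the effective b-semiampleness conjecture.

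**Structure of the paper.** Section 2 fixes the valuative language and lists the results we quote. Section 3 constructs locally stable models and treats bounded families. Theorems 1.2 and 1.3 and Corollary 1.4 are proved in Section 4, and Theorem 1.5 in Section 5. Section 6 contains examples.

## 2. Preliminaries

We use the terminology of [KM98, Kol23]. All fields are finitely generated over $\mathbb C$. A minimal model program (MMP) over such a field is run as a relative MMP over a variety with that function field. A variety is called rationally connected if a resolution of it is geometrically rationally connected.

### 2.1. Volume forms

A *divisor of $k$* is a prime divisor on a normal model of $k$, identified with its valuation. If $E$ is a divisor of an extension of $k$, then $\operatorname{ord}_E|_k$ is either trivial or equal to $e(E/P)\operatorname{ord}_P$ for a divisor $P$ of $k$. In the second case we say that $E$ *lies over $P$ with multiplicity* $e(E/P)$. Multiplicities are multiplicative in towers.

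For a nonzero rational $I$-canonical form $\omega$, put
$$a(E,\omega)=1+\tfrac1I\operatorname{ord}_E\omega .$$

A *log Calabi–Yau pair over $k$* is a projective, geometrically integral lc pair $(F,B)$ over $k$ with $K_F+B\sim_{\mathbb Q}0$. A *volume form of index $I$* for it is an $I$-canonical form $\omega$ of the extension $k(F)/\mathbb C$ whose divisor on $F$ is $-IB$. Such a form exists exactly when $I(K_F+B)\sim0$, and it is then unique up to $k^*$. If $E$ is trivial on $k$, then $a(E,\omega)$ is the log discrepancy $a(E,F,B)$.

### 2.2. Lc places and the moduli part

For a divisor $P$ of $k$, put
$$t(P)=\min_{E\text{ over }P}\frac{a(E,\omega)}{e(E/P)} .$$
The minimum is attained on a log resolution. The divisors attaining it are the *lc places of $(F,B)$ over $P$*. They do not depend on $\omega$, and they are unchanged by crepant birational maps over $k$. By generic log smoothness, all but finitely many prime divisors on a given model of $k$ have an lc place of multiplicity one.

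Fix a nonzero top form $\theta$ of $k/\mathbb C$. On a smooth model $Z$ of $k$, set
$$K_Z=\operatorname{div}\theta,\qquad B_Z=\sum_P(1-t(P))P,\qquad M_Z=-K_Z-B_Z .$$
These are the discriminant and moduli parts of the canonical bundle formula. The moduli b-divisor $\mathbf M$ has coefficient $t(P)-a(P,\theta)$ at $P$. It descends to $Z$ exactly when $t(Q)=a(Q,Z,B_Z)$ for every divisor $Q$ over $Z$.

We say that $p\mathbf M$ is *b-free* if there is a nonzero finite-dimensional $\mathbb C$-subspace $V\subset k$ such that
$$t(P)=a(P,\theta)-\tfrac1p\min_{g\in V}\operatorname{ord}_Pg\qquad\text{for all }P. \tag{2.1}$$

**Lemma 2.1.** *Let $k'/k$ be a finite extension, and let $P'$ lie over $P$ with multiplicity $\rho$.*

1. *We have $t(P')=\rho\,t(P)$. A divisor $E'$ over $P'$ is an lc place if and only if its restriction $E$ to $k(F)$ is one, and every $E$ over $P$ arises in this way.*
2. *We have $e(E'/P')=e/\gcd(e,\rho)$, where $e=e(E/P)$. In particular, $e(E'/P')=1$ if and only if $e\mid\rho$.*
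3. *If $p\mathbf M'$ is b-free over $k'$, then $[k':k]\,p\mathbf M$ is b-free over $k$.*

*Proof.* Put $r=e(E'/E)$. Then $a(E',\omega)=r\,a(E,\omega)$ and $\rho\,e(E'/P')=r\,e(E/P)$. Since $k(F)$ and $k'$ are linearly disjoint over $k$, the valuations $E$ and $P'$ have a common extension. This proves (1). Part (2) is Abhyankar's lemma.

By (1), $\mathbf M'$ is the pullback of $\mathbf M$. Let $V'$ satisfy (2.1) over $k'$, and let $V$ be the span of the norms of its elements. For $g\in V'$,
$$\operatorname{ord}_P\operatorname{Nm}(g)\ge-[k':k]\,p\operatorname{mult}_P\mathbf M .$$
Equality holds for general $g$, since such a $g$ has minimal order at each of the finitely many divisors over $P$. This proves (3). ∎

### 2.3. Quoted results

**(A)** In fixed dimension, the log Calabi–Yau pairs with coefficients in a given rational DCC set satisfy $I(K_F+B)\sim0$ for one integer $I$ ([OAI26a, Theorem 1.2]; see also [HLS26, Corollary 1.5]). By Hilbert's Theorem 90, the same holds over non-closed fields.

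**(B)** The b-divisor $\mathbf M$ descends to some model of $k$ [FG14], and it is b-semiample [BFMT25].

**(C)** In fixed dimension, the varieties underlying $\epsilon$-lc log Fano pairs form a bounded family [Bir21, Theorem 1.1].

**(D)** Let $(W,\Delta)$ be a $\mathbb Q$-factorial dlt pair, projective over $Z$. Suppose $K_W+\Delta\sim_{\mathbb Q,Z}D\ge0$ with $D$ very exceptional over $Z$. Then an MMP over $Z$ with ample scaling terminates and contracts $D$ [Bir12, Theorem 1.8]. Here *very exceptional* means that $D$ is vertical and that over each prime divisor of $Z$ there is a prime divisor of $W$ not contained in $D$.

**(E)** Let $(W,\Delta)$ be a dlt pair, projective over $Z$, all of whose lc centres dominate $Z$. If it has a good minimal model over a dense open subset of $Z$, then it has one over $Z$ [HX13, Theorem 1.1].

**(F)** Over a smooth base $Z$, a family $f:(X,B)\to Z$ is locally stable if and only if $(X,B+f^*D)$ is slc for every snc divisor $D$ on $Z$ [Kol23, Corollary 4.55]. Local stability is preserved by pullback to smooth bases [Kol23, Chapter 4].

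We also use the following standard fact. After finitely many steps of a dlt MMP with ample scaling, a pseudo-effective log canonical divisor becomes a limit of movable divisors [Fuj11, Theorem 2.3]. Consequently, every component of the negative part of its Nakayama–Zariski decomposition is contracted.

## 3. Canonical bundle formulas and locally stable models

**Lemma 3.1.** *Let $Z$ be a smooth quasi-projective variety and $(F,B)$ a log Calabi–Yau pair over $\mathbb C(Z)$. Assume that $\mathbf M$ descends to $Z$ and that every prime divisor on $Z$ has an lc place of multiplicity one.*

*Then $(F,B)$ is the generic fibre of a projective locally stable family $f:(X,B_X)\to Z$ with $K_{X/Z}+B_X\sim_{\mathbb Q}f^*M_Z$. Its fibres over codimension one points are irreducible.*

*Proof.* **Step 1.** We construct a crepant sub-pair.

Let $h:W\to Z$ be a projective morphism from a smooth variety whose generic fibre is a log resolution $\pi:W_\eta\to F$. Put
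$$\Delta=-\tfrac1I\operatorname{div}\omega-h^*B_Z ,$$
so that $K_W+\Delta\sim_{\mathbb Q}h^*(K_Z+M_Z)$. If $E$ lies over a divisor $Q$ over $Z$, then descent of $\mathbf M$ gives
$$a(E,W,\Delta)\ \ge\ e(E/Q)\bigl(t(Q)+\operatorname{ord}_QB_Z\bigr)=e(E/Q)\,a(Q,Z,0), \tag{3.1}$$
with equality for lc places.

It follows that $(W,\Delta+h^*D)$ is sub-lc for every snc divisor $D$ on $Z$, and that all lc centres of $(W,\Delta)$ dominate $Z$. Moreover, vertical prime divisors have coefficient at most $0$ in $\Delta$. The coefficient is $0$ for an lc place of multiplicity one over a prime divisor of $Z$.

Let $A$ be a general very ample divisor on $F$, and let $A_W$ be the closure of $\pi^*A$. We may choose $W$ and a reduced divisor $\Sigma$ on $Z$ so that:

- over $Z\setminus\Sigma$, the map $h$ is smooth and $\Delta$ has no vertical component;
- the union of $h^{-1}\Sigma$, $\operatorname{Supp}\Delta$ and $A_W$ is snc; and
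- for each component $P$ of $\Sigma$, some lc place $E_P$ of multiplicity one is a divisor on $W$.

Let $R$ be the sum of the components of $h^{-1}\Sigma$ other than the $E_P$. Write $\Delta=\Delta^+-\Delta^-$ as a difference of effective divisors without common components. Then
$$K_W+\Delta^++\tfrac12R\ \sim_{\mathbb Q,Z}\ D_0:=\Delta^-+\tfrac12R .$$

**Step 2.** We contract $D_0$.

Run an MMP with ample scaling over $Z$ for the dlt pair $(W,\Delta^++\frac12R)$. It contracts only components of $D_0$. On the generic fibre, $D_0$ is $\pi$-exceptional, so it equals its own negative part. Hence its horizontal components are contracted after finitely many steps.

What remains of $D_0$ is very exceptional, because the $E_P$ survive. By (D), we reach a model $W_1$ on which all of $D_0$ has been contracted.

**Step 3.** We restore the generic fibre.

For small rational $\epsilon>0$, the finitely many steps of $W\dashrightarrow W_1$ are also steps of an MMP for $(W,\Delta^++\frac12R+\epsilon A_W)$. On the generic fibre, the log canonical divisor of this pair is $\pi^*(K_F+B+\epsilon A)$ plus an effective exceptional divisor. Since $K_F+B+\epsilon A$ is ample, (D) shows that the pair has a good minimal model over a dense open subset of $Z$, with lc model $F$ at the generic point.

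By (E), the pair has an lc model $X$ over $Z$. This is also the lc model of the corresponding pair on $W_1$, so $W_1\dashrightarrow X$ is a birational contraction.

The pushforward $B_X$ of $\Delta$ is therefore effective, and $K_X+B_X\sim_{\mathbb Q}f^*(K_Z+M_Z)$. The pair $(X,B_X)$ is crepant birational to $(W,\Delta)$, so it is locally stable over $Z$ by (3.1) and (F). By construction, exactly one prime divisor of $X$ lies over each prime divisor of $Z$. ∎

The next proposition is the familiar argument for bounded families. We include it because we need it over non-closed fields.

**Proposition 3.2.** *Let $d$ and $I$ be positive integers. There are integers $N_0$ and $p\ge2$, depending only on $d$ and $I$, with the following property.*

*Let $(G,B)$ be a log Calabi–Yau pair over $k$ with a volume form of index $I$. Assume that $G$ is a terminal Fano variety of dimension at most $d$. Then every divisor of $k$ has an lc place of multiplicity dividing $N_0$, and $p\mathbf M$ is b-free.*

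*Proof.* **Step 1.** We find a parameter space.

By (C), a bounded multiple of $-K_G$ embeds $G$ over $k$, with bounded degree, in a projective space of bounded dimension. For $1\le j\le I$, the union of the components of $B$ with coefficient $j/I$ is a reduced $k$-subscheme of bounded degree. So $(G,B)$ defines a $k$-point of a fixed finite union $\mathcal H$ of products of Hilbert schemes.

By Noetherian induction, it suffices to treat the pairs lying over some dense open subset of an irreducible closed set $H\subset\mathcal H$ in which such points are dense.

The generic member over $H$ is a log Calabi–Yau pair. Indeed, after shrinking $H$, the fibres are normal, the family has a simultaneous log resolution, and the reflexive sheaf $\mathcal O(I(K+B))$ commutes with base change. This sheaf has degree zero and has a section on a dense set of fibres, so it is trivial on the generic fibre. Log canonicity can then be read off from the resolution.

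**Step 2.** We extend the universal family.

Take a smooth projective model of $H$ to which the moduli part descends. Only finitely many of its prime divisors lack an lc place of multiplicity one. By Lemma 2.1 and Kawamata's covering trick, there is a smooth projective alteration $H'$ to which Lemma 3.1 applies.

We obtain a locally stable family $\phi:(\mathcal G,\mathcal B)\to H'$. By (B), there are a multiple $I'$ of $I$ and a globally generated line bundle $\Lambda$ on $H'$ such that
$$I'(K_{\mathcal G/H'}+\mathcal B)\sim\phi^*\Lambda .$$
Shrink $H$ so that $H'$ is finite over it, say of degree $\delta$, and so that $\phi$ agrees there with the pullback of the universal family.

**Step 3.** We pull back.

A $k$-point of $H$ lifts to $H'$ over an extension $k'$ with $[k':k]\le\delta$. Let $Z'$ be any smooth projective model of $k'$ on which the map to $H'$ is a morphism. The pullback of $\phi$ to $Z'$ is locally stable, with generic fibre $(G,B)_{k'}$.

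Hence the components of its fibre over a prime divisor of $Z'$ are lc places of multiplicity one, and $I'M_{Z'}$ is the divisor of a rational section of $\Lambda|_{Z'}$. This holds on all such models $Z'$, so $I'\mathbf M'$ is b-free. By Lemma 2.1, we may take $N_0=\delta!$ and $p=2\,\delta!\,I'$ on this stratum. Finally, take common multiples over the finitely many strata. ∎

## 4. Lc places of bounded multiplicity

*Proof of Theorem 1.3.* By (A), it is enough to treat pairs with a volume form $\omega$ of a fixed index $I$. We use induction on $d$, for all $I$ and all $k$ at once. The case $d=0$ is trivial. Fix a divisor $P$ of $k$.

**Step 1.** We pass to a Mori fibre space.

Take a $\mathbb Q$-factorial dlt modification of $(F,B)$, and then a $\mathbb Q$-factorial terminalization of its underlying klt variety [BCHM10]. Every extracted divisor has log discrepancy at most $1$ with respect to $(F,B)$, so the crepant boundary is effective. We may thus assume that $F$ is terminal and $\mathbb Q$-factorial.

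If $B=0$, then $F$ is not uniruled, and we take $Y=F$. Otherwise $K_F\equiv-B$ is not pseudo-effective, and we run a $K_F$-MMP. Each step is crepant for $(F,B)$. So we may assume that there is a Mori fibre space $F\to T$ over $k$.

Its generic fibre $(G,B_G)$ is a log Calabi–Yau pair over $k(T)$ with the same volume form $\omega$, and $G$ is a terminal Fano variety. Let $N_0$ and $p$ be given by Proposition 3.2. For a divisor $Q$ of $k(T)$, write $\tau(Q)$ for the threshold of $(G,B_G)$ over $Q$.

Every divisor of $k(F)$ over $P$ lies over a divisor of $k(T)$ over $P$. Therefore
$$c:=t(P)=\min_{Q\text{ over }P}\frac{\tau(Q)}{e(Q/P)} . \tag{4.1}$$
The lc places of $(F,B)$ over $P$ are exactly the lc places of $(G,B_G)$ over those $Q$ which attain this minimum.

**Step 2.** We construct a log Calabi–Yau pair on $T$ whose lc places over $P$ are these $Q$.

Fix a top form $\theta$ of $k(T)/\mathbb C$, and let $V\subset k(T)$ satisfy (2.1) for $\tau$. Choose a smooth projective model $Z$ of $k$ on which $P$ is a divisor. Choose a smooth projective model $T_1$ of $k(T)$ with a morphism $h:T_1\to Z$, on which the linear system defined by $V$ is free. Let $B_1$ be the discriminant on $T_1$. We may assume that $\operatorname{Supp}B_1\cup h^{-1}P$ is snc. By (2.1),
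$$\tau(Q)=a(Q,T_1,B_1)\qquad\text{for all }Q .$$

If $Q$ is trivial on $k$, then $\tau(Q)\ge0$, because $(F,B)$ is lc. Together with (4.1), this shows that $(T_1,B_1+c\,h^*P)$ is sub-lc over the generic point of $P$. Its lc places lying over $P$ are the minimizers in (4.1).

Let $g\in V$ be general, and let $H_g$ be the corresponding member of the free linear system. The $p$-canonical form $\omega_T=\theta^p/g$ satisfies
$$a(Q,\omega_T)=\tau(Q)-\tfrac1p\operatorname{ord}_QH_g . \tag{4.2}$$
By Bertini's theorem, $H_g$ is smooth and transversal to $\operatorname{Supp}B_1\cup h^{-1}P$. Since $p\ge2$, adding $\frac1pH_g$ to the sub-pair above keeps it sub-lc and does not change its lc places.

Let $\Delta$ be the divisor $-\frac1p\operatorname{div}\omega_T$ on $T$. We claim that $\Delta\ge0$. Over each prime divisor $D$ on $T$ there is a prime divisor $D'$ on $F$, and $a(D',\omega)\le1$ because $B\ge0$. So $\tau(D)\le1$, and (4.2) gives $a(D,\omega_T)\le1$, as claimed.

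Thus $(T,\Delta)$ is a log Calabi–Yau pair over $k$ with a volume form of index $p$. Its lc places over $P$ are exactly the minimizers in (4.1).

**Step 3.** We apply the induction hypothesis.

We have $\dim T<d$, and $p$ depends only on $d$ and $I$. So the theorem holds for $(T,\Delta)$, with a variety $Y$ and a bounded integer $N_1$. Since $G$ is rationally connected, $Y$ is also the maximal rationally connected quotient of $F$ [GHS03].

The field $k(Y)$ is intrinsic to $F$, and its pluricanonical form of a given index is unique up to $k^*$. Hence the lc places of $Y$ do not depend on the choices made above.

Assertion (1) follows from Steps 1 and 2 and the induction hypothesis. For (2), let $Q$ be an lc place of $Y$ over $P$. By induction, there is an lc place $Q'$ of $(T,\Delta)$ over $P$ which lies over $Q$ and has $e(Q'/Q)\mid N_1$. By Proposition 3.2, there is an lc place $E$ of $(G,B_G)$ over $Q'$ with $e(E/Q')\mid N_0$. Then $E$ is an lc place of $(F,B)$ over $P$, and $e(E/Q)\mid N_0N_1$.

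If $F$ is rationally connected, then $Y=\operatorname{Spec}k$ and $Q=P$, which gives the last assertion. ∎

**Lemma 4.1.** *Let $Z$ be a projective variety of dimension $m>0$ and $(F,B)$ a log Calabi–Yau pair over $\mathbb C(Z)$. Suppose that every divisor of $\mathbb C(Z)$ has an lc place of multiplicity dividing $N$. Then the conclusion of Theorem 1.2 holds with this $N$.*

*Proof.* Choose a resolution $Z_1\to Z$ to which $\mathbf M$ descends, together with an snc divisor $\Sigma$ containing every prime divisor that has no lc place of multiplicity one. Blow up the strata of $\Sigma$ in order of increasing dimension. We may then assume that $\Sigma=D_1+\dots+D_m$, where each $D_j$ is smooth, possibly disconnected or empty.

We apply Kawamata's covering construction [KMM87, Theorem 1-1-1] to the $D_j$ rather than to their components. Choose $L$ so that every $NL-D_j$ is very ample, and choose general members $H_{j1},\dots,H_{jm}\in|NL-D_j|$. Adjoin to $\mathbb C(Z)$ the $N$-th roots of $m^2$ rational functions with divisors $D_j+H_{ji}-NL$. Let $Z'$ be the normalization of $Z_1$ in the resulting field. The Galois group is a subgroup of $(\mathbb Z/N)^{m^2}$.

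At each point of $D_j$, at least one of the $H_{ji}$ is absent. So, étale locally, the cover is obtained by taking $N$-th roots of the equations of those $D_j$ and $H_{ji}$ which pass through the point. These equations are part of a coordinate system. Hence $Z'$ is smooth, and its ramification index along $\Sigma$ is $N$.

By Lemma 2.1, the moduli part descends to $Z'$, and every prime divisor on $Z'$ has an lc place of multiplicity one. We conclude by Lemma 3.1. ∎

*Proof of Theorem 1.2.* Combine Theorem 1.3 with Lemma 4.1. ∎

*Proof of Corollary 1.4.* By Theorem 1.3 and Lemma 4.1, it suffices to find lc places of bounded multiplicity for $Y$. By Lemma 2.1, we may first extend $k$ by a bounded degree. So we may assume that $Y$ is an abelian variety whose $3$-torsion is rational. It then has semiabelian reduction at every $P$ [SGA7, IX, 4.7].

Let $\mathcal A$ be the Néron model over $\mathcal O_P$. Choose $\omega$ to generate $\omega_{\mathcal A}(\mathcal A_0)$. The identity component of $\mathcal A_0$ has multiplicity one and log discrepancy $0$. It remains to show that $a(E,\omega)\ge0$ for every $E$ over $P$.

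The identity component of a semiabelian Néron model commutes with finite base change. By Lemma 2.1, we may therefore assume that $e(E/P)=1$. Then $E$ has a centre on $\mathcal A$, by the extension property of Néron models [BLR90, §7.2]. Since $(\mathcal A,\mathcal A_0)$ is lc, we get $a(E,\omega)\ge0$. ∎

## 5. Degenerations of Tyurin type

We first apply Theorem 1.3 to an isotrivial family.

**Proposition 5.1.** *Let $d$ and $I$ be positive integers. Let $(V,\Delta)$ be a rationally connected log Calabi–Yau pair of dimension $d$ over $\mathbb C$, with a volume form $\eta$ of index $I$. Assume that it has exactly one divisor $S$ of log discrepancy zero. Then the order of any finite cyclic group $H\subset\operatorname{Bir}(V)$ preserving $\mathbb C\eta$ is bounded in terms of $d$ and $I$.*

*Proof.* We may assume that $I$ is even. Take an equivariant log resolution on which $S$ appears, and run an equivariant MMP for the positive part of the crepant boundary. As in Step 2 of Lemma 3.1, this contracts exactly the negative part. So we may assume that $H$ acts regularly on $(V,\Delta)$ and that $S$ is a divisor on $V$.

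**Step 1.** A subgroup of bounded index fixes $S$ pointwise.

Let $H$ act on a variable $u$ by a faithful character, and put $t=u^{|H|}$. The diagonal quotient of $(V,\Delta)_{\mathbb C(u)}$ is a rationally connected log Calabi–Yau pair over $\mathbb C(t)$. By Theorem 1.3, it has an lc place $E$ over $t=0$ of multiplicity at most some bounded $N$.

Let $E'$ be an extension of $E$ to $\mathbb C(V)(u)$, and let $J\subset H$ be its inertia group. Computing $\operatorname{ord}_{E'}t$ in two ways gives
$$|J|\operatorname{ord}_Et=|H|\operatorname{ord}_{E'}u ,$$
so $[H:J]\le N$.

By Lemma 2.1, $E'$ is an lc place of the constant family. Hence it is either $V\times\{0\}$ or a monomial valuation centred at the generic point of $S\times\{0\}$. Its residue field thus contains $\mathbb C(V)$ or $\mathbb C(S)$. In either case $J$ acts trivially on $S$. It then fixes $\operatorname{Res}_S\eta$, and hence also $\eta$.

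**Step 2.** We bound $n=|J|$.

The form $\eta$ descends to $\bar V=V/J$, where it defines a log Calabi–Yau pair $(\bar V,\bar\Delta)$. The image $\bar S$ of $S$ is its only divisor of log discrepancy zero. All other log discrepancies are at least $1/I$.

The cover $V\to\bar V$ is totally ramified along $S$. Along any other prime divisor $D$ of $V$, with image $\bar D$, the ramification index is $a(D,\eta)/a(\bar D,\eta)\le I$. Write $\mathbb C(V)=\mathbb C(\bar V)(\varphi^{1/n})$. Then
$$I!\operatorname{div}\varphi=I!\,j\,\bar S+nD_1 , \tag{5.1}$$
where $\gcd(j,n)=1$ and $D_1$ is an integral divisor.

Pass to a small $\mathbb Q$-factorialization and run an MMP for $K_{\bar V}+\bar\Delta-\bar S\sim_{\mathbb Q}-\bar S$. It does not contract $\bar S$, it preserves (5.1), and it ends with a Mori fibre space. The general fibre $G$, with the restriction of $\bar\Delta-\bar S$, is a $\frac1I$-lc log Fano pair on which $\bar S$ is ample.

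By (C), $G$ contains a complete intersection curve $\ell$, lying in the smooth locus of the total space, such that
$$0<\bar S\cdot\ell\le-K_G\cdot\ell\le c$$
for a constant $c=c(d,I)$. Intersecting (5.1) with $\ell$ shows that $n$ divides $I!\,(\bar S\cdot\ell)$. Hence $|H|\le N\cdot I!\cdot c$. ∎

*Proof of Theorem 1.5.* By (A), the pair $(F,B)$ has a volume form $\omega$ of bounded even index $I$. After multiplying by a power of $u$, we obtain a form $\omega'$ whose divisor near $\mathcal X_0$ is $-I(\mathcal B+\mathcal X_0)$. The Galois group $\mu_\rho$ preserves $\mathbb C\omega'$.

The pair $(\mathcal X,\mathcal B+\mathcal X_0)$ is dlt, and its generic fibre is klt. So the lc places over $u=0$ are the $E_i$ and the monomial valuations along the $E_i\cap E_{i+1}$. Those of multiplicity one are exactly the $E_i$, and hence $\mu_\rho$ permutes the valuations $E_i$.

The residue of $\omega'$ on $E_i$ is a volume form of index $I$ for the pair given by adjunction. This pair has exactly one divisor of log discrepancy zero if $i\in\{1,s\}$, and two otherwise. Therefore the stabilizer $G_1\subset\mu_\rho$ of $E_1$ has index at most $2$.

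The image $H$ of $G_1$ in $\operatorname{Bir}(E_1)$ is cyclic and preserves the line spanned by the residue. By Proposition 5.1, $|H|$ is bounded. The kernel of $G_1\to H$ is the inertia group of $E_1$. So the restriction $E$ of $E_1$ to the function field of $F$ has multiplicity
$$e(E/P)=\frac{\rho}{|\ker(G_1\to H)|}=[\mu_\rho:G_1]\cdot|H|\le2|H| .$$

By Lemma 2.1, $E$ is an lc place over $P$. Let $N$ be a common multiple of all possible values of $e(E/P)$. After the base change $t=u^N$ there is an lc place of multiplicity one. Shrinking the curve, we conclude by Lemma 3.1. ∎

## 6. Examples

**Example 6.1** (The dependence on $b$ is necessary). Let $\mu_r$ act on an elliptic curve $E$ by translations and on $\mathbb A^1_u$ by scaling. The action on $E\times\mathbb A^1$ is free. So every divisor of the quotient lying over $t=u^r=0$ has multiplicity divisible by $r$. A locally stable model therefore requires ramification divisible by $r$.

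**Example 6.2** (The DCC condition is necessary). For $r\ge3$, let $F=\mathbb P^1$ over $\mathbb C(t)$ and $B=\frac2r\{x^r=t\}$. After the substitution $t=u^r$, $x=ux'$, the pair is constant and klt, so it has a unique lc place over $u=0$. The restriction of this place to $\mathbb C(t,x)$ has multiplicity $r$ over $t=0$.

**Example 6.3** (Semistable reduction is not uniform). Start with $\mathbb P^2$ over $\mathbb C(t)$ and its coordinate triangle. Blow up the subscheme $\{x^r=t\}$ of one side, and let $B$ be the strict transform of the triangle. This gives a rational log Calabi–Yau surface with $K_F+B\sim0$.

The monodromy permutes the $r$ exceptional curves cyclically. A semistable model of $F$ has unipotent monodromy, so it requires ramification divisible by $r$. By Theorem 1.2, a locally stable model of $(F,B)$ exists after a base change whose degree is independent of $r$.
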